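\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}

\begin{document}

\title{A Short Proof of the Delay Bound for Multi-Stream Quickest Change Detection with Shrinkage Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quickest detection of a mean change in $K$ independent normal data streams is revisited. Wang and Mei estimated the post-change means by thresholding and linear shrinkage inside a Shiryaev-Roberts scheme with threshold $B$. Their main theorem bounds the detection delay up to a remainder $o(r\log\log B)$, where $r$ is the number of affected streams. We give a short, self-contained proof for all values of the shrinkage parameters, and the remainder improves to $O(1)$. The proof needs no renewal theory. The only martingale results used are optional stopping at a bounded time and Doob's $L^2$ inequality.
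\end{abstract}

\section{Introduction}

When many data streams are monitored for a change, the post-change parameters are rarely known and must be learned from the data. Robbins and Siegmund \cite{RS72,RS74} proposed, for sequential tests, to evaluate the likelihood ratio of each observation at an estimate computed from the earlier ones. Lorden and Pollak \cite{LP} developed this idea for change detection, and their procedure is known as the Shiryaev-Roberts-Robbins-Siegmund (SRRS) scheme. The cost of learning appears in the second-order term of the detection delay, which is proportional to the number $K$ of streams when sample means are used. The main theorem of Wang and Mei \cite[Theorem 2]{WM} says that thresholding and linear shrinkage replace $K$ by $ra^2$, where $r$ counts the affected streams and $a$ is the shrinkage factor. The price is a possibly smaller information number.

The proof in \cite{WM} compares the log-likelihood ratio with an auxiliary random walk, evaluates truncated normal integrals case by case, and inverts an implicit equation for the expected stopping time. For its two delicate steps, the overshoot and a sum with a random number of terms, it refers to \cite[Theorem 3]{LP}. That theorem concerns consistent estimators of a Gamma shape parameter, and its proof is a sketch that refers in turn to modifications of three lemmas of \cite{RS74}. Shrinkage estimators need not be consistent, and the random sum then contains a linear term that is absent from \cite{LP}; see Section 4.3.

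The purpose of this paper is to replace that chain by one direct argument. We write the log-likelihood ratio as a linear trend, minus an accumulated estimation loss, plus a martingale. The loss is exactly quadratic near the true mean, so no truncated integral has to be computed. The key observation is that the loss may be summed up to the \emph{deterministic} time at which the trend reaches the threshold, instead of up to the stopping time. By the inequalities of Chebyshev and H\"older, the total error is at most a constant multiple of $\int (1+|x|)^{-3/2}dx$. The delay bound then comes out in explicit form, with a bounded remainder.

Several ingredients are borrowed. The reduction to a one-sided test is due to Lorden \cite{Lorden}. Using Wald's identity to express the sample size through the accumulated loss, and then passing to a deterministic time, is the strategy of \cite{RS74,LP,WM}. Our contribution is the elementary way in which this passage is made, for consistent and inconsistent estimators alike. Nonlinear renewal theory makes a similar passage under regularity conditions on the perturbation of a random walk, see Nagai and Zhang \cite{NZ}. Expanding a plug-in loss in moments of the sample mean is familiar from universal coding, see Gr\"unwald and de Rooij \cite{GR}. Bounding the overshoot by conditioning on the last step goes back to Wald \cite{Wald}, and Halme, Veeravalli and Koivunen \cite{HVK} obtained a constant overshoot bound for Gaussian plug-in statistics. We prove a cruder version of their bound in a few lines.

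Later delay analyses of plug-in schemes address other estimators. Cao, Xie, Xie and Xu \cite{CXXX} obtain near second-order optimality under logarithmic regret, the paper \cite{HVK} treats the SRRS scheme with James-Stein estimators, and Halme, Poor and Koivunen \cite{HPK} assume a predictive loss that tends to zero. These settings exclude a fixed linear shrinkage factor $a\ne1$, and we know of no later proof of the full theorem of \cite{WM}.

Section 2 sets up the problem and lists the standard facts we use, and Section 3 recalls the monitoring scheme. The results are stated and discussed in Section 4, and Section 5 concludes. The Appendix contains the entire proof of the delay bound.

\section{Problem formulation and Background}

\subsection{Problem formulation}

We observe vectors $X_n=(X_{1,n},\ldots,X_{K,n})^T$, $n\ge1$, whose entries are all independent and normal with variance one. Under $\Prob_{\mu,\nu}$ the mean of $X_n$ is $0$ for $n<\nu$ and $\mu=(\mu_1,\ldots,\mu_K)^T$ for $n\ge\nu$. Under $\Prob_\infty$ it is always $0$. Let $\mathcal F_n=\sigma(X_1,\ldots,X_n)$. A monitoring scheme is a stopping time $T$. It is judged by its average run length (ARL) to false alarm, $\E_\infty(T)$, and by the worst-case delay of Lorden \cite{Lorden},
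\[
D_\mu(T)=\sup_{\nu\ge1}\ \mbox{ess sup}\ \E_{\mu,\nu}(T-\nu+1\mid T\ge\nu,\mathcal F_{\nu-1}).
\]

Fix levels $\omega_1,\ldots,\omega_K\ge0$. We assume that
\begin{equation}\label{eq:boundary}
|\mu_k|\ne\omega_k\quad\mbox{whenever }\omega_k>0,
\end{equation}
and we let $r$ be the size of the set $\mathcal K=\{k:|\mu_k|\ge\omega_k\}$. In \cite{WM} the levels are positive and the post-change hypothesis is
\[
\Omega=\{\mu\ne0:\ \mbox{for each $k$, either $\mu_k=0$ or $|\mu_k|>\omega_k$}\}.
\]
For $\mu\in\Omega$, condition (\ref{eq:boundary}) then holds and $r\ge1$ is the number of affected streams. We also allow $\omega_k=0$ so as to cover schemes without thresholding.

\subsection{Review of two martingale facts}

Write $|x|$ for the Euclidean norm and $\|Y\|_p=(\E|Y|^p)^{1/p}$. Let $M_n$ be a square-integrable martingale with $M_0=0$. Then $\E(M_T)=0$ for every bounded stopping time $T$ (optional stopping), and $\|\max_{j\le n}|M_j|\,\|_2\le2\|M_n\|_2$ (Doob's inequality). Both facts can be found in Williams \cite{Williams}.

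\section{The shrinkage-based monitoring scheme}

Given real constants $a,b,c$, define $g:\mathbb R^K\to\mathbb R^K$ by
\[
g_k(x)=\begin{cases} ax_k+b & \mbox{if } |x_k|\ge\omega_k,\\ c & \mbox{otherwise.}\end{cases}
\]
For a putative change time $m$, the estimate of $\mu$ used at time $\ell>m$ is
\[
\hat\mu_{m,\ell}=g\Big(\frac{X_m+\cdots+X_{\ell-1}}{\ell-m}\Big),
\]
and the initial estimate $\hat\mu_{m,m}$ is a fixed vector $\theta_0$. Put
\[
\Lambda_{n,m}=\prod_{\ell=m}^n\exp\Big(\hat\mu_{m,\ell}^TX_\ell-\tfrac12|\hat\mu_{m,\ell}|^2\Big),
\qquad R_n=\sum_{m=1}^n\Lambda_{n,m}.
\]
The scheme of Wang and Mei raises an alarm at time
\begin{equation}\label{eq:scheme}
N_B=\inf\{n\ge1:R_n\ge B\}.
\end{equation}
Their convention $\Lambda_{m,m}=1$ corresponds to $\theta_0=0$. Any other choice, such as $\theta_0=(c,\ldots,c)^T$, is equally allowed below.

\section{Asymptotic properties}

We first recall the false alarm guarantee, then state the delay bound, and finally explain where the difficulty of its proof lies.

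\subsection{The ARL to false alarm}

The following known result \cite{LP,WM} explains the role of $B$. It is not used in the proof of the delay bound.

\begin{theorem}\label{thm:arl}
For every $B>0$, we have $\E_\infty(N_B)\ge B$.
\end{theorem}

\begin{proof}
We may assume that $N_B<\infty$ almost surely. Under $\Prob_\infty$ each factor of $\Lambda_{n,m}$ has conditional mean one, so $R_n-n$ is a martingale with mean zero. Optional stopping, which needs only integrability, gives $\E_\infty(N_B\wedge n)=\E_\infty(R_{N_B\wedge n})\ge B\,\Prob_\infty(N_B\le n)$. Let $n\to\infty$.
\end{proof}

\subsection{Detection delay}

After the change, a log-likelihood ratio evaluated at a fixed vector $\theta$ has drift
\[
J(\theta)=\theta^T\mu-\tfrac12|\theta|^2 .
\]
The estimates converge to $\mu^*=g(\mu)$, and so the relevant information number is
\[
I=J(\mu^*)=-\frac12\sum_{k=1}^K\mu_k^*(\mu_k^*-2\mu_k).
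\]
It is denoted by $I(\mu^*,\mu_0;\mu)$ in \cite{WM}.

\begin{theorem}\label{thm:delay}
Assume (\ref{eq:boundary}) and $I>0$. There is a constant $C$, not depending on $B$, such that the scheme (\ref{eq:scheme}) satisfies
\begin{equation}\label{eq:main}
D_\mu(N_B)\le\frac{\log B}{I}+\frac{ra^2}{2I}\log\Big(\frac{\log B}{I}\Big)+C
\qquad\mbox{for all }B\ge e^{I}.
\end{equation}
\end{theorem}

The proof is in the Appendix. Theorem 2 of \cite{WM} is inequality (\ref{eq:main}) with $o(r\log\log B)$ in place of $C$, where $B\to\infty$ with $K$ and $\mu$ fixed, so it follows at once. The bounds for the two special schemes singled out in \cite{WM} inherit the bounded remainder.

\begin{corollary}
Let $(a,b,c)=(1,0,0)$ and $I_{tot}=|\mu|^2/2$. Then, as $B\to\infty$,
\[
D_\mu(N_B)\le\frac{\log B}{I_{tot}}+\frac{r}{2I_{tot}}\log\log B+O(1)
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] the original SRRS scheme, where all $\omega_k=0$, $\mu\ne0$ and $r=K$;
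\item[(ii)] the hard-thresholding scheme, where all $\omega_k>0$, $\mu\in\Omega$ and $r$ is the number of affected streams.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases (\ref{eq:boundary}) holds and $g(\mu)=\mu$, so $I=I_{tot}>0$.
\end{proof}

\subsection{Why does the random sum need an argument?}

This subsection is commentary and is not needed for the proof. Let the change occur at time $1$, let $\bar X_n$ be the mean of $X_1,\ldots,X_n$, and put $U_n=\bar X_n-\mu$. The drift lost to estimation after $n$ observations is $e_n=I-J(g(\bar X_n))$. By Step 1 of the Appendix,
\[
\E(e_n)=\frac{ra^2}{2n}+O(n^{-2})\qquad\mbox{and}\qquad \E|e_n-v^TU_n|=O(n^{-1}),
\]
where $v_k=a(\mu_k^*-\mu_k)1\{k\in\mathcal K\}$. The argument in \cite{WM} replaces $e_n$ by its mean inside a sum that runs up to a stopping time.

When $v\ne0$, this replacement is not valid for all stopping times. For example, let $T=2m$ if $v^TU_m>0$, and $T=m$ otherwise. Since $\E(U_n\mid\mathcal F_m)=(m/n)U_m$ for $n\ge m$,
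\[
\E\sum_{1\le n<T}e_n=\E\big[(v^TU_m)^+\big]\sum_{n=m}^{2m-1}\frac mn+O(\log m).
\]
This has order $\sqrt m$, whereas the replacement would give $O(\log m)$. A proof must therefore use some property of the particular stopping time. Step 2 of the Appendix shows that the concentration given by Chebyshev's inequality is enough.

\section{Conclusions}

The delay bound of Wang and Mei follows from one application of optional stopping and three elementary estimates, and it holds with a bounded remainder. The form of the estimator is used only in Step 1, through two properties: $g$ is affine near $\mu$ and grows at most linearly. As in \cite{WM}, the dimension is fixed and the boundary case $|\mu_k|=\omega_k>0$ is excluded. We claim neither uniformity of the constant in $K$ or $\mu$, nor a matching lower bound for $D_\mu(N_B)$.

\section*{Appendix: Proof of Theorem 2}

Write $\Prob$ and $\E$ for $\Prob_{\mu,1}$ and $\E_{\mu,1}$. The letter $C$ denotes constants that depend only on $K,\mu,a,b,c,\theta_0$ and the $\omega_k$. Put $S_0=0$, $S_n=\log\Lambda_{n,1}$, and
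\[
t=\frac{\log B}{I}\ge1,\qquad \tau=\inf\{n\ge1:S_n\ge tI\}.
\]
We have $R_n\ge\Lambda_{n,\nu}$ for $n\ge\nu$. Under $\Prob_{\mu,\nu}$, the sequence $(\log\Lambda_{\nu-1+n,\nu})_{n\ge1}$ is independent of $\mathcal F_{\nu-1}$ and has the law that $(S_n)_{n\ge1}$ has under $\Prob$. Since $\{N_B\ge\nu\}\in\mathcal F_{\nu-1}$, it follows that $D_\mu(N_B)\le\E(\tau)$.

Let $\theta_n=g(\bar X_n)$ for $n\ge1$, where $\bar X_n=(X_1+\cdots+X_n)/n$, and let $e_n=I-J(\theta_n)$ for $n\ge0$. Then $S_{n+1}-S_n=J(\theta_n)+\theta_n^T(X_{n+1}-\mu)$, so
\begin{equation}\label{eq:decomp}
S_n=nI-\sum_{j=0}^{n-1}e_j+M_n,\qquad M_n=\sum_{j=0}^{n-1}\theta_j^T(X_{j+1}-\mu).
\end{equation}
Because $|g(x)|\le C(1+|x|)$, all these variables have finite moments, and $M_n$ is a martingale with $\E(M_n^2)=\sum_{j<n}\E|\theta_j|^2\le Cn$. For any integer $H\ge t$, optional stopping gives
\begin{equation}\label{eq:wald}
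I\,\E(\tau\wedge H)=\E(S_{\tau\wedge H})+e_0+\sum_{1\le n<H}\E\big(e_n1\{n<\tau\}\big).
\end{equation}
We bound the right-hand side in three steps.

\medskip\noindent
\emph{Step 1: the loss at a fixed time.}
For $n\ge1$ we have $e_n=h(U_n)$, where $h(u)=J(\mu^*)-J(g(\mu+u))$ and $U_n=\bar X_n-\mu$ has independent $N(0,1/n)$ coordinates. By (\ref{eq:boundary}), $g_k(\mu+u)=\mu_k^*+au_k1\{k\in\mathcal K\}$ for all $u$ in some ball around $0$. On that ball $h$ equals
\[
q(u)=\sum_{k\in\mathcal K}\Big(a(\mu_k^*-\mu_k)u_k+\tfrac12a^2u_k^2\Big).
\]
Both $h$ and $q$ are bounded in absolute value by $C(1+|u|^2)$, which is at most a constant multiple of $|u|^4$ outside the ball. Hence $|h(u)-q(u)|\le C|u|^4$ for every $u$. Since $\E\, q(U_n)=ra^2/(2n)$ and $\E|U_n|^p=n^{-p/2}\E|U_1|^p$, we obtain
\begin{equation}\label{eq:moments}
\Big|\E(e_n)-\frac{ra^2}{2n}\Big|\le\frac{C}{n^2},\qquad \|e_n\|_4\le\frac{C}{\sqrt n}.
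\end{equation}

\medskip\noindent
\emph{Step 2: replacing $\tau$ by $t$.}
For $n\ge1$ let $Q_n=\max_{j\le n}|S_j-jI|$. By (\ref{eq:decomp}), (\ref{eq:moments}) and Doob's inequality,
\[
\|Q_n\|_2\le\sum_{j=0}^{n-1}\|e_j\|_2+2\|M_n\|_2\le C\sqrt n .
\]
Let $G_n$ be the event that $1\{n<\tau\}\ne1\{n<t\}$. If $\tau\le n<t$, then $S_\tau-\tau I\ge(t-n)I$. If $t\le n<\tau$, then $nI-S_n\ge(n-t)I$. Thus on $G_n$,
\[
Q_n\ge I\,|n-t|\ge I\sqrt n\,|\sqrt n-\sqrt t|.
\]
Chebyshev's inequality and the trivial bound $\Prob(G_n)\le1$ give $\Prob(G_n)\le C(1+|\sqrt n-\sqrt t|)^{-2}$. By H\"older's inequality,
\begin{align*}
\E\big(|e_n|1_{G_n}\big)\le\|e_n\|_4\,\Prob(G_n)^{3/4}
&\le\frac{C}{\sqrt n\,(1+|\sqrt n-\sqrt t|)^{3/2}}\\
&\le C\int_{\sqrt{n-1}}^{\sqrt n}\frac{dx}{(1+|x-\sqrt t|)^{3/2}},
\end{align*}
where the last step holds because the interval has length between $1/(2\sqrt n)$ and $1$. The integral over the whole line equals $4$ for every $t$. Summing over $n$, and using $H\ge t$ and then (\ref{eq:moments}), we find
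\begin{equation}\label{eq:sum}
\sum_{1\le n<H}\E\big(e_n1\{n<\tau\}\big)\le\sum_{1\le n<t}\E(e_n)+C\le\frac{ra^2}{2}\log t+C .
\end{equation}

\medskip\noindent
\emph{Step 3: the overshoot.}
Given $\mathcal F_n$, the increment $\xi=S_{n+1}-S_n$ is normal with variance $s^2=|\theta_n|^2$ and mean $d=J(\theta_n)$. Expanding $|\mu-\theta_n/2|^2\ge0$ gives $d\le|\mu|^2-s^2/4$. If $s>0$, the log-density of $\xi$ therefore has slope $-(x-d)/s^2\le-1/4$ at every $x\ge|\mu|^2$. Hence, for $z>0$ and $y\ge0$,
\[
\Prob(\xi\ge z+|\mu|^2+y\mid\mathcal F_n)\le e^{-y/4}\,\Prob(\xi\ge z\mid\mathcal F_n).
\]
This also holds if $s=0$, since then $\xi=0$. Apply it on $\{\tau>n\}$ with $z=tI-S_n$, so that $\xi\ge z$ means $\tau=n+1$. Taking expectations and summing over $0\le n<H$ gives $\Prob(S_{\tau\wedge H}\ge tI+|\mu|^2+y)\le e^{-y/4}$. Integration over $y$ yields
\begin{equation}\label{eq:overshoot}
\E(S_{\tau\wedge H})\le\log B+|\mu|^2+4 .
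\end{equation}

\medskip
Substituting (\ref{eq:sum}) and (\ref{eq:overshoot}) into (\ref{eq:wald}) and letting $H\to\infty$, we get by monotone convergence
\[
I\,D_\mu(N_B)\le I\,\E(\tau)\le\log B+\frac{ra^2}{2}\log\Big(\frac{\log B}{I}\Big)+C,
\]
which is (\ref{eq:main}). \qed

\end{document}
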